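\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mp}{\mathcal M_1^+}
\newcommand{\MN}{\mathcal M_1^{+,N}}
\newcommand{\uE}{\underline E}
\newcommand{\oH}{\overline H}

\begin{document}
\begin{center}{\Large\bf Sharp Limit Theorems for Optimal Mass Transportation}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Wolansky proved that $W_1(\lambda^-,\lambda^+)$ is the limit of $\eps^{-1}\min_\mu W_p(\mu+\eps\lambda^-,\mu+\eps\lambda^+)$, where $\mu$ runs over the probability measures on a compact manifold. He extended this to Lagrangian actions under two technical hypotheses. I remove the hypotheses, show that the error is $O(\eps)$, and compute its leading term for mutually singular $\lambda^\pm$. I then determine how many atoms $\mu$ needs. With $N\ge1/\eps$ atoms, the largest error has the exact order
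$$\eps+(N_*/N)^{1/d},$$
where $N_*$ equals $\eps^{-1}$, $\eps^{-1}\log^d(1/\eps)$ or $\eps^{-d/q}$ according as $q=p/(p-1)$ is larger than, equal to, or smaller than the dimension $d$. The same threshold governs all Lagrangians of growth $p$. For $q>d$, the limit at and below the threshold is a branched transport cost.
\end{abstract}

\section{Introduction}
Let $M$ be a compact Riemannian manifold of dimension $d$ with distance $D$. The Wasserstein distance between non-negative measures $\alpha,\beta$ of equal mass is
$$W_p(\alpha,\beta):=\min_{\pi\in\cP(\alpha,\beta)}\Big(\int D^p\,d\pi\Big)^{1/p},$$
where $\cP(\alpha,\beta)$ is the set of measures on $M\times M$ with marginals $\alpha,\beta$. Adding the same measure to $\alpha$ and $\beta$ leaves $W_1$ unchanged, so $W_1$ is a norm of the difference. For $p>1$ the added measure acts as a relay, which replaces one long jump by many short ones. Wolansky \cite{W1} showed that the best relay turns $W_p$ into $W_1$: for $\lambda=\lambda^+-\lambda^-$,
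\begin{equation}\label{wol}
W_1(\lambda)=\lim_{\eps\to0}\eps^{-1}\min_{|\mu|=1}W_p(\mu+\eps\lambda^-,\mu+\eps\lambda^+).
\end{equation}
His main result \cite[Theorem 2]{W1} is a version of (\ref{wol}) for the action of a Lagrangian. It gives no rate, and it assumes the existence of mollifiers commuting with the differential (${\bf H_1}$) and a relative continuity of the Hamiltonian (${\bf H_2}$). One purpose of (\ref{wol}) is to approximate the transport measure of the Monge problem \cite{BoB} by a measure $\mu$ with $N$ atoms. The size of $N$ needed for this is not estimated in \cite{W1}.

The first result of this paper is the Lagrangian theorem without ${\bf H_1}$ and ${\bf H_2}$, with the optimal rate. For mutually singular probability measures $\lambda^\pm$ and $q=p/(p-1)$ it gives
\begin{equation}\label{first}
\eps^{-1}\min_{|\mu|=1}W_p(\mu+\eps\lambda^-,\mu+\eps\lambda^+)=\Big(1-\frac\eps q\Big)W_1(\lambda)+o(\eps).
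\end{equation}

The second and main result concerns the number of atoms. Let
\begin{equation}\label{Nstar}
N_*(\eps):=\begin{cases}\eps^{-1}&q>d,\\ \eps^{-1}\log^d(1/\eps)&q=d,\\ \eps^{-d/q}&q<d,\end{cases}
\end{equation}
and let $\cW_{\eps,N}$ be the left side of (\ref{first}) with $\mu$ restricted to at most $N$ atoms. Then for small $\eps$ and all $N\ge1/\eps$,
\begin{equation}\label{second}
\sup_{|\lambda^\pm|=1}\big|\cW_{\eps,N}-W_1(\lambda)\big|\asymp\eps+\Big(\frac{N_*(\eps)}N\Big)^{1/d}.
\end{equation}
The threshold is also sharp for individual measures. If $d\ge2$ and $\lambda$ has a non-zero absolutely continuous part, then the limit theorem holds with $N$ atoms if and only if $N/N_*\to\infty$. This is true for every Lagrangian of growth $p$.

The closest earlier work on atomic relays is \cite{W2}. There $\lambda^\pm$ are finitely supported, the mass of $\mu$ is free, and the limit $N\to\infty$ is the cost of Gilbert's optimal network \cite{G}. The third result extends this, for $q>d$, to arbitrary $\lambda^\pm$ and to every finite limit of $N\eps$. I take from \cite{W2} the idea of combining H\"older's inequality with a count of edges. The dyadic trees used below, and the critical exponent $1/p=1-1/d$, come from the theory of branched transport \cite{X,MSM}; see also \cite{A} for the corresponding change of regime in planar networks.

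For a fixed $\mu$, \cite{W1} proves $\Gamma$-convergence, and pointwise convergence only for smooth data (see also \cite{W3}). For $W_p$, the first version of \cite{W4} treats measures on finite graphs, and a later version quotes the general pointwise formula without proof. On the way to (\ref{first}) I prove pointwise convergence for all data and all Lagrangians. This step uses linear interpolation of measures as in Peyre \cite{P}, whose argument already gives the upper bound for $W_2$.

\subsection{Overview}
Section~\ref{back} recalls the action functionals. Section~\ref{main} states the results. Section~\ref{pr1} treats unrestricted $\mu$, and Section~\ref{pr2} treats atomic $\mu$.

\subsection{Standing notations and assumptions}
\begin{enumerate}
\item $M$ is compact, connected and without boundary, and $B(z,r)$ is an open ball. Its volume is comparable to $r^d$ for $r\le1$.
\item For each integer $n\ge1$ we fix a set $X_n$ of at most $n$ points and a Borel map $P_n:M\to X_n$ with $D(x,P_nx)\le c_0n^{-1/d}$. Here $c_0$ depends only on $M$.
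\item $|\mu|$ is the mass of $\mu\ge0$. $\Mp$ is the set of probability measures, and $\MN$ is the subset of those with at most $N$ points in their support. Both are weakly compact.
\item The Lagrangian $l:TM\to\R$ is continuous, convex in $v$, and superlinear in $v$ uniformly in $x$. So is the Hamiltonian $h(x,\xi):=\sup_v\langle\xi,v\rangle-l(x,v)$, with respect to $\xi$. No smoothness or strict convexity is assumed.
\item $\lambda^\pm\ge0$ have the same finite mass $m$, and $\lambda:=\lambda^+-\lambda^-$. We fix $T>0$ and write $\tau:=\eps T$. Also $1<p<\infty$ and $q:=p/(p-1)$.
\item The letters $c,C$ denote positive constants which do not depend on $\eps$ or $N$.
\end{enumerate}

\section{Background}\label{back}
For $t>0$ let $C_t(x,y)$ be the infimum of $\int_0^tl(z,\dot z)$ over absolutely continuous curves from $x$ to $y$. It is bounded on $M\times M$ and, by Tonelli's theorem, lower semicontinuous. Put $\cC_t(\alpha,\beta):=\min_{\pi\in\cP(\alpha,\beta)}\int C_t\,d\pi$. Kantorovich duality \cite[Theorem 5.10]{V} states that, for any bounded lower semicontinuous cost $k$,
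\begin{equation}\label{dual}
\min_{\pi\in\cP(\alpha,\beta)}\int k\,d\pi=\sup\Big\{\int w\,d\beta-\int u\,d\alpha\ ;\ u,w\in C(M),\ w(y)-u(x)\le k(x,y)\Big\}.
\end{equation}
A solvable linear program in non-negative variables with $n$ independent equality constraints has a solution with at most $n$ non-zero entries. In particular, two measures with at most $n$ atoms each have an optimal plan with at most $2n$ atoms.

For $\psi\in C^1([0,t]\times M)$, Young's inequality along curves gives
\begin{equation}\label{young}
\partial_t\psi+h(x,d\psi)\le0\quad\Longrightarrow\quad\psi(t,y)-\psi(0,x)\le C_t(x,y).
\end{equation}

Following \cite{W1}, the conditional and unconditional modified actions are
$$\hC_T(\lambda\|\mu):=\sup_{\phi\in C^1(M)}\int\phi\,d\lambda-T\int h(x,d\phi)\,d\mu,\qquad\hC_T(\lambda):=\min_{\mu\in\Mp}\hC_T(\lambda\|\mu).$$
By the minimax theorem \cite{S}, a minimum over $\Mp$ commutes with a supremum over a convex set, for continuous functions affine in $\mu$ and concave in the other variable. Hence
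\begin{equation}\label{Hbar}
\hC_T(\lambda)=\sup_{\phi\in C^1(M)}\int\phi\,d\lambda-T\oH(\phi),\qquad\oH(\phi):=\max_xh(x,d\phi).
\end{equation}
Since $h$ is superlinear, any $\phi$ that does at least as well as $\phi=0$ satisfies $\|d\phi\|_\infty\le L$, where $L$ depends only on $M$, $l$ and an upper bound for $m/T$. So the supremum may be restricted to such $\phi$. It follows that $\hC_T(\lambda)$ is finite and convex in $T$, and that, as long as $m/T$ stays bounded,
\begin{equation}\label{lip}
|\hC_T(\lambda)-\hC_{T'}(\lambda')|\le C\big(|T-T'|+W_1(\lambda-\lambda')\big).
\end{equation}

The ground energy is $\uE:=\sup_{x,t}(-C_t(x,x)/t)$. For $E\ge\uE$ put
$$D_E(x,y):=\inf_{t>0}C_t(x,y)+Et,\qquad\cD_E(\lambda^-,\lambda^+):=\min_{\pi\in\cP(\lambda^-,\lambda^+)}\int D_E\,d\pi.$$
The function $D_E$ vanishes on the diagonal, satisfies the triangle inequality, and is at most $CD$ (use unit speed geodesics). Therefore it is finite and Lipschitz.

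\begin{example}\label{hom}
For $l=|v|^p$ we have $C_t=t^{1-p}D^p$ and $h=(p-1)(|\xi|/p)^q$. Optimizing over multiples of $\phi$ gives $\hC_T(\lambda)=T^{1-p}W_1(\lambda)^p$.
\end{example}

\section{Description of the main results}\label{main}
The quantity under study is
$$F_\eps(\mu):=\eps^{-1}\cC_{\eps T}(\mu+\eps\lambda^-,\mu+\eps\lambda^+),\qquad\mu\in\Mp .$$
It is weakly lower semicontinuous by (\ref{dual}). We write $R:=\frac T2\int l(x,0)\,d(\lambda^++\lambda^-)$.

\subsection{Unconditional action}
\begin{theorem}\label{T1}
\begin{enumerate}
\item[(i)] For every $\eps>0$,
$$\hC_{T(1+\eps m)}(\lambda)\le\min_{\Mp}F_\eps\le\hC_T(\lambda)+\eps R .$$
In particular $\min F_\eps=\hC_T(\lambda)+O(\eps)$, uniformly over $\lambda^\pm$ of bounded mass.
\item[(ii)] Suppose that $\lambda^+$ and $\lambda^-$ are mutually singular, and that the derivative $l_v$ exists and is continuous. Let $-E_*$ be the right derivative of $T\mapsto\hC_T(\lambda)$. Then
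$$\min_{\Mp}F_\eps=\hC_T(\lambda)-\eps mTE_*+o(\eps).$$
\end{enumerate}
\end{theorem}
By Example~\ref{hom}, part (ii) contains (\ref{first}), so the rate $O(\eps)$ cannot be improved. Part (ii) applies to the Jordan decomposition of any $\lambda$.

\subsection{Conditional action}
\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] $F_\eps(\mu)\le\hC_T(\lambda\|\mu)+\eps R$ for every $\mu\in\Mp$ and $\eps>0$.
\item[(ii)] If $\mu_\eps\rightharpoonup\mu$ and $\lambda_\eps^+-\lambda_\eps^-\rightharpoonup\lambda$, with $|\lambda_\eps^+|=|\lambda_\eps^-|$ bounded, then
$$\liminf_{\eps\to0}\eps^{-1}\cC_{\eps T}(\mu_\eps+\eps\lambda_\eps^-,\mu_\eps+\eps\lambda_\eps^+)\ge\hC_T(\lambda\|\mu).$$
\end{enumerate}
Thus $F_\eps\to\hC_T(\lambda\|\cdot)$ both pointwise and in the sense of $\Gamma$-convergence.
\end{theorem}

\subsection{Atomic measures}
In this subsection $\lambda^\pm\in\Mp$. Put
$$F_{\eps,N}:=\min_{\MN}F_\eps,\qquad\cW_{\eps,N}:=\eps^{-1}\min_{\mu\in\MN}W_p(\mu+\eps\lambda^-,\mu+\eps\lambda^+).$$

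\begin{theorem}\label{T3}
Assume $c|v|^p-C\le l(x,v)\le C(|v|^p+1)$, and let $N=N(\eps)$.
\begin{enumerate}
\item[(i)] If $N/N_*\to\infty$, then $F_{\eps,N}\to\hC_T(\lambda)$ for all $\lambda^\pm$.
\item[(ii)] Let $d\ge2$, and let $\lambda$ have a non-zero absolutely continuous part. If $N/N_*$ is bounded along a sequence $\eps\to0$, then $\liminf F_{\eps,N}>\hC_T(\lambda)$ along that sequence.
\end{enumerate}
\end{theorem}
Combining (i) with Theorem~\ref{T2}(ii) we get
\begin{corollary}
In case (i), every weak limit point of minimizers of $F_\eps$ on $\MN$ minimizes $\hC_T(\lambda\|\cdot)$ on $\Mp$.
\end{corollary}

\begin{theorem}\label{T4}
There are $c,C,\eps_0>0$, depending only on $M$ and $p$, such that for $\eps\le\eps_0$ and $N\ge1/\eps$, with $\omega:=(N_*(\eps)/N)^{1/d}$,
$$c(\eps+\omega)\le\sup_{\lambda^\pm\in\Mp}\big|\cW_{\eps,N}-W_1(\lambda)\big|\le C(\eps+\omega).$$
\end{theorem}

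\begin{definition}
A {\em network} $G$ is a finite family of edges $e=(x_e,y_e)\in M\times M$ with fluxes $\theta_e>0$. We write $\ell_e:=D(x_e,y_e)$ and $\partial G:=\sum\theta_e(\delta_{y_e}-\delta_{x_e})$. For $0\le\kappa<\infty$ let
\begin{equation}\label{Mk}
{\bf M}_\kappa(G):=\max_{0\le t\le1}\sum_e\ell_e\,\theta_e^{1/p}\big(t+(1-t)\kappa\theta_e\big)^{1/q}.
\end{equation}
Let $\mathcal B_\kappa(\lambda^-,\lambda^+)$ be the infimum of $\liminf{\bf M}_\kappa(G_n)$ over all sequences of networks with $\partial G_n=\beta_n-\alpha_n$, where $\alpha_n\rightharpoonup\lambda^-$ and $\beta_n\rightharpoonup\lambda^+$ are finitely supported probability measures.
\end{definition}
Note that ${\bf M}_0(G)=\sum\ell_e\theta_e^{1/p}$ is Gilbert's cost, so $\mathcal B_0$ is Xia's branched transport distance \cite{X}.

\begin{theorem}\label{T5}
Let $q>d$. If $N\to\infty$ and $N\eps\to\kappa\in[0,\infty)$, then for all $\lambda^\pm\in\Mp$
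$$(N\eps)^{1/q}\,\cW_{\eps,N}\to\mathcal B_\kappa(\lambda^-,\lambda^+).$$
\end{theorem}

\begin{remark}
Two finer quantities are not computed here: the coefficient of $\eps$ in Theorem~\ref{T1} when $\lambda^\pm$ overlap, and the value of the limit at the threshold when $q\le d$.
\end{remark}

\section{Proof of Theorems~\ref{T1} \& \ref{T2}}\label{pr1}
\subsection{Auxiliary results}
The first lemma takes the place of ${\bf H_1}$ and ${\bf H_2}$. It is the usual smoothing of subsolutions from weak KAM theory; compare \cite{CIPP,BeB}.

\begin{lemma}\label{smooth}
Let $\psi$ be Lipschitz on $[0,\infty)\times M$, with $\psi(t+s,y)-\psi(t,x)\le C_s(x,y)$ for all $t\ge0$, $s>0$ and $x,y$. For each $\delta>0$ there is $\tilde\psi\in C^1$ with $|\tilde\psi-\psi|\le\delta$ and $\partial_t\tilde\psi+h(x,d\tilde\psi)\le\delta$. If $\psi=f(x)-Et$, we may take $\tilde\psi=\tilde f(x)-Et$.
\end{lemma}
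\begin{proof}
At a point of differentiability, test the hypothesis on a $C^1$ curve with initial velocity $v$. This gives $\partial_t\psi+\langle d\psi,v\rangle\le l(x,v)$. Hence $\partial_t\psi+h(x,d\psi)\le0$ almost everywhere.

Take a finite smooth partition of unity $\chi_i$ subordinate to charts. Let $\psi_i$ be the average of $\psi$, in the $i$-th chart, against a smooth kernel of width $\eta$ which samples only later times. The gradients are bounded, and $h$ is uniformly continuous on compact sets. So Jensen's inequality gives $\partial_t\psi_i+h(x,d\psi_i)\le o(1)$ on the support of $\chi_i$, uniformly as $\eta\to0$. For $\tilde\psi:=\sum\chi_i\psi_i$ we have
$$d\tilde\psi=\sum\chi_i\,d\psi_i+\sum(\psi_i-\psi)\,d\chi_i,$$
and the last sum tends to zero uniformly. Convexity of $h$ completes the proof. The construction preserves the form $f(x)-Et$.
\end{proof}

The next inequality is part of \cite[Theorem 1]{W1}. We check it under the present assumptions.
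\begin{lemma}\label{DE}
$\cD_E(\lambda^-,\lambda^+)-ET\le\hC_T(\lambda)$ for every $E\ge\uE$.
\end{lemma}
\begin{proof}
Let $w(y)-u(x)\le D_E(x,y)$ and put $f(y):=\inf_xu(x)+D_E(x,y)$. Then $w\le f\le u$ and $f(y)-f(x)\le D_E(x,y)$. Lemma~\ref{smooth}, applied to $f-Et$, gives $C^1$ functions $\tilde f$ uniformly close to $f$ with $\oH(\tilde f)\le E+\delta$. By (\ref{Hbar}),
$$\int w\,d\lambda^+-\int u\,d\lambda^-\le\int f\,d\lambda\le\hC_T(\lambda)+ET .$$
Now use (\ref{dual}).
\end{proof}

As in \cite{W1}, let $D_E^\tau(x,y):=\inf_{n\ge1}C_{n\tau}(x,y)+En\tau$.
\begin{lemma}\label{round}
Assume that $l_v$ is continuous, and let $E_1\ge\uE$. There is a bounded non-decreasing function $\zeta\ge0$ on $(0,\infty]$, with $\zeta(0+)=0$, such that for all $E\in[\uE,E_1]$, $\tau>0$ and $x,y\in M$
$$D_E^\tau(x,y)\le D_E(x,y)+\tau\,\zeta\big(\tau/D(x,y)\big).$$
\end{lemma}
\begin{proof}
Fix $V\ge1$ such that $l(x,v)+\uE\ge|v|\,(E_1+\max_{|v'|\le1}l)$ whenever $|v|\ge V$. Given $\eta>0$, take a curve $z:[0,t]\to M$ from $x$ to $y$ with $\int(l+E)\le D_E(x,y)+\eta$. Traversing at unit speed the part where $|\dot z|>V$ does not increase this integral. So we may assume $|\dot z|\le V$, and then $t\ge D(x,y)/V$.

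Choose $s\in[0,\tau)$ with $t+s$ a multiple of $\tau$. Resting at $y$ for time $s$ shows that $D_E^\tau\le D_E+\eta+C\tau$ in all cases.

Suppose now that $\tau\le D(x,y)/(2V)$, so that $\sigma:=s/t\le V\tau/D(x,y)\le1/2$. The same path, run in time $rt$, has action
$$a(r):=\int_0^tr\big(l(z,\dot z/r)+E\big)\ge D_E(x,y).$$
The $r$-derivative of the integrand is uniformly continuous for $r\in[1/2,3/2]$ and $|\dot z|\le V$. Thus $a(1+\sigma)+a(1-\sigma)-2a(1)\le t\sigma\zeta_0(\sigma)$, for a modulus of continuity $\zeta_0$ depending only on $l$ and $V$. Therefore
$$D_E^\tau\le a(1+\sigma)\le2(D_E+\eta)-D_E+\tau\zeta_0\big(V\tau/D(x,y)\big).$$
Let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}
(i) Assume $\hC_T(\lambda\|\mu)<\infty$. Let $w(y)-u(x)\le C_\tau(x,y)$. In (\ref{dual}) it suffices to consider Lipschitz $u$. Put $\psi(0,\cdot):=u$ and $\psi(t,y):=\inf_xu(x)+C_t(x,y)$. Then $w\le\psi(\tau,\cdot)$, and $\psi$ satisfies the inequality in Lemma~\ref{smooth}.

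We check that $\psi$ is Lipschitz. Superlinearity gives $C_s(x,y)\ge{\rm Lip}(u)D(x,y)-Cs$, and $C_s(y,y)\le Cs$. Hence $|\psi(s,\cdot)-u|\le Cs$. The operators $u\mapsto\psi(t,\cdot)$ form a semigroup of sup-norm contractions, so $|\psi(t+s,\cdot)-\psi(t,\cdot)|\le Cs$. With $s=D(x,y)$ we get $\psi(t,y)\le\psi(t+s,y)+Cs\le\psi(t,x)+C's$.

Let $\tilde\psi$ be given by Lemma~\ref{smooth}, and let $\lambda_t:=(1-t/\tau)\lambda^-+(t/\tau)\lambda^+$. Since $-h(x,\xi)\le l(x,0)$,
\begin{align*}
\frac d{dt}\int\tilde\psi\,d(\mu+\eps\lambda_t)&=\int\partial_t\tilde\psi\,d(\mu+\eps\lambda_t)+\frac1T\int\tilde\psi\,d\lambda\\
&\le\frac1T\hC_T(\lambda\|\mu)+\eps\int l(x,0)\,d\lambda_t+\delta(1+\eps m).
\end{align*}
Integrate over $[0,\tau]$ and let $\delta\to0$:
$$\int w\,d(\mu+\eps\lambda^+)-\int u\,d(\mu+\eps\lambda^-)\le\eps\,\hC_T(\lambda\|\mu)+\eps^2R .$$
The claim follows from (\ref{dual}).

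(ii) Fix $\phi\in C^1$ and $\delta>0$. Choose $g\in C^1$ with $h(x,d\phi)<g\le h(x,d\phi)+\delta$. For small $t$ the function $\phi-tg$ satisfies the hypothesis of (\ref{young}). So $\phi(y)-\tau g(y)-\phi(x)\le C_\tau(x,y)$ for small $\eps$, and
$$\eps^{-1}\cC_\tau(\mu_\eps+\eps\lambda_\eps^-,\mu_\eps+\eps\lambda_\eps^+)\ge\int\phi\,d(\lambda_\eps^+-\lambda_\eps^-)-T\int g\,d(\mu_\eps+\eps\lambda_\eps^+).$$
Let $\eps\to0$, then $\delta\to0$, and take the supremum over $\phi$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{T1}}
(i) The upper bound follows from Theorem~\ref{T2}(i). For $\phi\in C^1$, (\ref{young}) gives
\begin{equation}\label{gap}
\Delta_\phi(x,y):=C_\tau(x,y)+\tau\oH(\phi)-\phi(y)+\phi(x)\ge0 .
\end{equation}
Integrating against an optimal plan, we get $F_\eps(\mu)\ge\int\phi\,d\lambda-T(1+\eps m)\oH(\phi)$. The lower bound follows from (\ref{Hbar}), and the last assertion from (\ref{lip}).

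(ii) It suffices to show $\min F_\eps\le\hC_{T(1+\eps m)}(\lambda)+o(\eps)$. By (\ref{dual}) and the minimax theorem, $\min F_\eps$ is the supremum of
$$Z:=\int w\,d\lambda^+-\int u\,d\lambda^-+\eps^{-1}\min(w-u)$$
over continuous pairs with $w(y)-u(x)\le C_\tau(x,y)$. Given such a pair, put $E:=-\min(w-u)/\tau$ and $\bar w:=w+E\tau$. Then $u\le\bar w$ and $\bar w(y)-u(x)\le C_\tau(x,y)+E\tau$. Sum the second inequality along a curve sampled at the multiples of $\tau$, and use the first at the intermediate points. This gives $\bar w(y)-u(x)\le D_E^\tau(x,y)$. Hence, for any $\pi\in\cP(\lambda^-,\lambda^+)$,
\begin{equation}\label{Z}
Z\le\int D_E^\tau\,d\pi-ET(1+\eps m).
\end{equation}

We must have $E\ge\uE$. Otherwise some closed curve has $\int(l+E)<0$. Repeating it many times and then resting for less than $\tau$ would give $D^\tau_E(x,x)=-\infty$.

Next let $t_1:=T/(4m+4)$, and for small $\eps$ choose $n$ with $n\tau\in[t_1,2t_1]$. For $E\ge0$ we get $D_E^\tau\le C+2Et_1$, so $Z\le C-ET/2$. The supremum of $Z$ is bounded below by (i). We may therefore assume $E\le E_1$, with $E_1$ independent of $\eps$.

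Take $\pi$ optimal for $D_E$ in (\ref{Z}). Lemmas~\ref{round} and~\ref{DE} give
$$Z\le\hC_{T(1+\eps m)}(\lambda)+\tau\sup_{\pi\in\cP(\lambda^-,\lambda^+)}\int\zeta(\tau/D)\,d\pi .$$
Given $\eta>0$, there are disjoint compact sets carrying all but $\eta$ of the masses of $\lambda^-$ and $\lambda^+$ respectively. If $r>0$ is their distance, then $\pi(D<r)\le2\eta$ for every $\pi$. So the last supremum is at most $m\zeta(\tau/r)+2\eta\sup\zeta$. It therefore tends to zero with $\eps$. \hfill$\Box$

\section{Proof of Theorems~\ref{T3}, \ref{T4} \& \ref{T5}}\label{pr2}
\subsection{Auxiliary results}
We say that $\pi\in\cP(\rho+\alpha,\rho+\beta)$ {\em carries $\alpha$ to $\beta$ through the relay $\rho$}, and we write $I(\pi):=\int D^p\,d\pi$. Setting $\rho=\mu/\eps$, we have
\begin{equation}\label{scaled}
F_{\eps,N}=\min\int C_\tau\,d\pi,\qquad\cW_{\eps,N}^p=\eps^{1-p}\min I(\pi).
\end{equation}
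The minima are over plans carrying $\lambda^-$ to $\lambda^+$ through a relay of mass $1/\eps$ with at most $N$ atoms. In the second minimum the mass may also be smaller, since mass left at rest on an existing atom costs nothing.

We use three operations.
\begin{itemize}
\item {\em Reversal.} Exchanging $x$ and $y$ exchanges $\alpha$ and $\beta$, and preserves $I$.
\item {\em Concatenation.} If $\pi_1$ carries $\alpha$ to $\beta$ through $\rho_1$, and $\pi_2$ carries $\beta$ to $\gamma$ through $\rho_2$, then $\pi_1+\pi_2$ carries $\alpha$ to $\gamma$ through $\rho_1+\beta+\rho_2$.
\item {\em Subdivision.} Let $\partial G=\beta-\alpha$. Replace each edge by a chain of $k_e$ jumps of mass $\theta_e$, and add the plan which leaves $\alpha$ at rest. This carries $\alpha$ to $\beta$. The relay consists of the starting points of the jumps, so it has at most $\sum k_e$ atoms and mass $\sum\theta_ek_e$. Unless stated otherwise, the jumps are equal steps along minimizing geodesics and edges of length zero are dropped. Then $I=\sum\theta_e\ell_e^pk_e^{1-p}$.
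\end{itemize}
Let $S_J:=\sum_{j=0}^J2^{j(1/q-1/d)}$. Checking the three cases in (\ref{Nstar}), we find for $\eps\le1/3$ and $N\eps\ge1$ that
\begin{equation}\label{SJ}
K=\lfloor N\eps\rfloor,\quad2^J\le1/\eps\qquad\Longrightarrow\qquad K^{-1/d}\le K^{-1/d}S_J\le C\omega .
\end{equation}

\begin{lemma}\label{transfer}
Let $K\ge1$ and $J\ge0$ be integers, $\alpha\in\Mp$ and $\alpha'\in\mathcal M_1^{+,K}$. Some plan $\pi$ carries $\alpha$ to $\alpha'$ through a relay of mass at most $3\cdot2^J$, with at most $6K2^J$ atoms, and satisfies
$$I(\pi)\le C\,2^{-J(p-1)}\big(W_p(\alpha,\alpha')+K^{-1/d}S_J\big)^p .$$
Here $C$ depends only on $M$ and $p$.
\end{lemma}
\begin{proof}
For $0\le j\le J$ put
$$r_j:=c_0(K2^j)^{-1/d},\qquad a_j:=2^{j(1/q-1/d)}/S_J,\qquad k_j:=\lceil2^{J-j}a_j\rceil .$$
Then $\sum a_j=1$ and $k_J=1$. Let $\alpha_{J+1}:=\alpha$ and $\alpha_j:=(P_{K2^j})_\#\alpha_{j+1}$.

Move $\alpha$ to $\alpha_J$ in one jump. For $j<J$, move each of the at most $K2^{j+1}$ atoms of $\alpha_{j+1}$ to its projection in $k_j$ equal jumps. Finally take an optimal plan for $W_p(\alpha_0,\alpha')$ with at most $2K$ atoms, and perform each of its moves in $2^J$ equal jumps.

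The sum $\pi$ of all these jumps carries $\alpha$ to $\alpha'$. The relay consists of the starting points of all jumps but the first. Its mass is $\sum_{j<J}k_j+2^J\le3\cdot2^J$. Its number of atoms is at most $\sum_{j<J}K2^{j+1}k_j+2K2^J\le6K2^J$. Level $j$ costs at most
$$r_j^pk_j^{1-p}\le c_0^p\,2^{-J(p-1)}K^{-p/d}S_J^p\,a_j .$$
The final stage costs $2^{-J(p-1)}W_p(\alpha_0,\alpha')^p$, and $W_p(\alpha,\alpha_0)\le\sum r_j\le CK^{-1/d}$.
\end{proof}

\begin{lemma}\label{timed}
Let $\alpha,\beta\in\Mp$ be finitely supported and $T,\eta>0$. There are a network with $\partial G=\beta-\alpha$ and durations $t_e>0$ such that
$$\sum\theta_et_e=T,\qquad\sum\theta_eC_{t_e}(x_e,y_e)<\hC_T(\beta-\alpha)+\eta .$$
\end{lemma}
\begin{proof}
Let $\Gamma(t)$ be the infimum of $\sum\theta_eC_{t_e}(x_e,y_e)$ under the constraints $\partial G=\beta-\alpha$ and $\sum\theta_et_e=t$. It is finite for $t>0$. It is convex, since we may superpose two networks with scaled fluxes. A supporting line at $T$ gives $E\in\R$ such that
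$$\Gamma(T)+ET\le\sum\theta_e\big(C_{t_e}(x_e,y_e)+Et_e\big)$$
for every network with boundary $\beta-\alpha$ and all durations. If $E<\uE$, adding a suitable loop with large flux sends the right side to $-\infty$. Hence $E\ge\uE$. An optimal plan for $D_E$ with almost optimal durations now gives $\Gamma(T)\le\cD_E(\alpha,\beta)-ET$. Apply Lemma~\ref{DE}.
\end{proof}

The next lemma is the source of the lower bounds involving $N_*$. For $0<a\le1$, call $\lambda$ {\em $a$-spread at scale $r$} if there are at least $ar^{-d}$ disjoint balls $B(z,r)$ such that $|\lambda(B(z,s))|\ge ar^d$ for all $s\in[r/2,r]$.

\begin{lemma}\label{cut}
Let $\lambda^\pm\in\Mp$, and let $\lambda$ be $a$-spread at every scale in $[N^{-1/d},r_0]$. Let $b\ge0$ satisfy $32Nb\,r_0^{d-1}\le a^2$. For any relay $\rho$ with at most $N$ atoms, and any bounded lower semicontinuous cost, some optimal plan $\pi\in\cP(\rho+\lambda^-,\rho+\lambda^+)$ satisfies
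$$Q:=\Big(\int_{D>b}D^p\,d\pi\Big)^{1/p}\ge c\,a^2N^{-1/q}\int_{N^{-1/d}}^{r_0}r^{-d/q}\,dr ,$$
where $c$ depends only on $p$ and $d$.
\end{lemma}
\begin{proof}
Let $X$ be the support of $\rho$. An optimal plan has mass at most $2$ outside $X\times X$. Replace its restriction to $X\times X$ by an optimal plan with the same marginals and at most $2N$ atoms. We obtain an optimal plan
$$\pi=\pi'+\sum_e\theta_e\delta_{(x_e,y_e)},$$
where $|\pi'|\le2$ and the sum has at most $2N$ terms.

Fix $r\in[N^{-1/d},r_0]$. For one of the given balls and $s\in[r/2,r]$, put $\chi(x,y):=|1_{B(z,s)}(y)-1_{B(z,s)}(x)|$. Then $|\lambda(B(z,s))|\le\int\chi\,d\pi$. Since $\min(\cdot,r^d)$ is monotone and subadditive,
$$ar^d\le\int\chi\,d\pi'+\sum_e\min(\theta_e,r^d)\,\chi(x_e,y_e).$$
The integral $\int_{r/2}^r\chi(x,y)\,ds$ is at most $D(x,y)$, and it vanishes unless $x$ or $y$ lies in $B(z,r)$. Integrating in $s$ and summing over the disjoint balls gives
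$$\frac{a^2r}4\le\int D\,d\pi'+\sum_e\ell_e\min(\theta_e,r^d).$$
The jumps of length at most $b$ contribute at most $2b+2Nbr^d\le4Nbr^d\le a^2r/8$. Also $\int_{D>b}D\,d\pi'\le2Q$ by H\"older's inequality. Therefore
$$\frac{a^2r}8\le2Q+\sum_{\ell_e>b}\ell_e\min(\theta_e,r^d).$$
Multiply by $r^{-1-d/q}$ and integrate over $[N^{-1/d},r_0]$. Since
$$\int_{N^{-1/d}}^\infty r^{-1-d/q}\,dr=\frac qdN^{1/q},\qquad\int_0^\infty\min(\theta,r^d)\,r^{-1-d/q}\,dr=\frac{p+q}d\,\theta^{1/p},$$
the lemma follows from H\"older's inequality $\sum_{\ell_e>b}\ell_e\theta_e^{1/p}\le(2N)^{1/q}Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
The growth assumption and Jensen's inequality give
\begin{equation}\label{growth}
c\,\tau^{1-p}D^p-C\tau\le C_\tau\le C\tau^{1-p}D^p+C\tau .
\end{equation}

(i) By Theorem~\ref{T1} we need only an upper bound. Fix $0<t<1/13$ and $\eta>0$. Choose finitely supported $\alpha,\beta\in\Mp$ with $W_p(\lambda^-,\alpha)\le\eta$ and $W_p(\lambda^+,\beta)\le\eta$. Let $K=\lfloor N\eps\rfloor$, and choose $J$ with $t/2<2^J\eps\le t$. By assumption $K\to\infty$ and $\omega\to0$.

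Lemma~\ref{transfer} carries $\lambda^-$ to $\alpha$ and, after reversal, $\beta$ to $\lambda^+$. The two relays together have mass at most $6t/\eps$ and at most $12tN$ atoms. By (\ref{SJ}) and (\ref{growth}), the total $C_\tau$-cost is at most $Ct+Ct^{1-p}\eta^p+o(1)$.

Apply Lemma~\ref{timed} with $T':=(1-7t)T$. For each edge take an almost minimizing curve of duration $t_e$. Prolong it at rest up to the next multiple of $\tau$, and sample it at the multiples of $\tau$. This subdivision carries $\alpha$ to $\beta$ through a relay of mass $(1-7t)/\eps+O(1)$ with $O(1/\eps)=o(N)$ atoms. Its cost is at most $\hC_{T'}(\beta-\alpha)+\eta+O(\eps)$.

Concatenate the three plans. For small $\eps$ the relay has at most $N$ atoms, and its mass lies between $(1-7t)/\eps$ and $1/\eps$. Leave the missing mass at rest on one of its atoms, at cost at most $Ct$. Then
$$\limsup_{\eps\to0}F_{\eps,N}\le\hC_{T'}(\beta-\alpha)+\eta+Ct+Ct^{1-p}\eta^p,$$
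with $C$ independent of $t$ and $\eta$. Let $\eta\to0$ and then $t\to0$, using (\ref{lip}).

(ii) Since $F_{\eps,N}$ is non-increasing in $N$, we may assume $N=\lceil AN_*\rceil$ with a constant $A\ge1$.

By the Lebesgue differentiation theorem there are $r_1>0$ and a set $Y$ of positive volume such that $|\lambda(B(z,s))|\ge cs^d$ for $z\in Y$ and $s\le r_1$. A maximal $2r$-separated subset of $Y$ has at least $cr^{-d}$ points. So, for some $a$, $\lambda$ is $a$-spread at all scales $r\le r_1$.

Let $\|d\phi\|_\infty\le L$, with $L$ as in Section~\ref{back}. Since $\oH$ is bounded below, (\ref{growth}) shows that the function in (\ref{gap}) satisfies $\Delta_\phi\ge c\,\tau^{1-p}D^p$ wherever $D>V\tau$. The constants $c$ and $V$ do not depend on $\phi$ or $\eps$. Put
$$b:=V\tau,\qquad r_0:=c_1(N\eps)^{-1/(d-1)},$$
where $c_1$ is so small that $c_1\le r_1$ and $32VTc_1^{d-1}\le a^2$. Apply Lemma~\ref{cut} to the cost $C_\tau$ and to an optimal relay in (\ref{scaled}). Integrate $\Delta_\phi$ against the resulting plan, and take the supremum over $\phi$. We get
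\begin{equation}\label{excess}
F_{\eps,N}-\hC_{T(1+\eps)}(\lambda)\ge c\,\tau^{1-p}Q^p\ge c\Big((N\eps)^{-1/q}\int_{N^{-1/d}}^{r_0}r^{-d/q}\,dr\Big)^p .
\end{equation}
The expression in parentheses stays away from zero in each of the three cases.
\begin{itemize}
\item If $q>d$, then $N\eps$ and $r_0$ have positive limits, while $N^{-1/d}\to0$.
\item If $q=d$, the integral is $\log(r_0N^{1/d})\sim d^{-1}\log(1/\eps)$, and $(N\eps)^{1/d}\sim A^{1/d}\log(1/\eps)$.
\item If $q<d$, then $r_0N^{1/d}=c_1(N^{1/d}\eps)^{-1/(d-1)}\to\infty$, because $q>1$. So the integral is of order $N^{1/q-1/d}$, and the expression is of order $\eps^{-1/q}N^{-1/d}\sim A^{-1/d}$.
\end{itemize}
Together with (\ref{lip}), this proves (ii). \hfill$\Box$

\subsection{Proof of Theorem~\ref{T4}}
{\em Upper bound.} Theorem~\ref{T1} and Example~\ref{hom} give $\cW_{\eps,N}\ge(1+\eps)^{-1/q}W_1(\lambda)\ge W_1(\lambda)-C\eps$. It remains to bound $\cW_{\eps,N}$ from above. Put
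$$K:=\lfloor N\eps\rfloor,\quad r:=c_0K^{-1/d},\quad A:=W_1(\lambda)+6r,\quad\alpha:=(P_K)_\#\lambda^-,\quad\beta:=(P_K)_\#\lambda^+ .$$

We first build a network from $\alpha$ to $\beta$ in which no flux exceeds $1/K$. Join the points of $X_K$ at distance at most $2r$. This graph is connected because $M$ is, so it has a spanning tree. Work from the leaves to the root, and give the edge from each parent to its child the flux in $[0,1/K)$ which makes the remaining charge of the child a multiple of $1/K$. This defines a network $G_1$ such that all the charges of $\lambda_1:=\beta-\alpha-\partial G_1$ are multiples of $1/K$. For the root this holds because the total charge is zero.

The positive part of $\lambda_1$ has mass at most $2$, and $W_1(\lambda_1)\le W_1(\lambda)+4r$. By Birkhoff's theorem, $W_1(\lambda_1)$ is realized by a matching $G_2$ with at most $2K$ edges of flux $1/K$. So $G:=G_1\cup G_2$ has boundary $\beta-\alpha$, at most $3K$ edges, fluxes at most $1/K$, and total length at most $KA$.

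Say that a relay has {\em size} at most $n$ if its mass is at most $n$ and it has at most $Kn$ atoms. A relay of size at most $1/\eps$ is admissible for $\cW_{\eps,N}$ in (\ref{scaled}). Subdividing $G$ with $k_e=\lceil\ell_e/s\rceil$ gives a relay of size at most $A/s+3$, and $I\le As^{p-1}$. Concatenate this with the two plans of Lemma~\ref{transfer} which carry $\lambda^-$ to $\alpha$ and $\beta$ to $\lambda^+$. The total size is at most $A/s+17\cdot2^J$.

Given $t\in[17\eps,1)$, choose $J$ with $t/2<17\cdot2^J\eps\le t$, and take $s:=\eps A/(1-t)$. The size is then at most $1/\eps$. By (\ref{SJ}) there is $c_2$, depending only on $M$ and $p$, such that
$$\cW_{\eps,N}^p\le A^p(1-t)^{1-p}+(c_2\omega)^pt^{1-p}.$$
Let $b:=c_2\omega+34\eps A$ and $t:=b/(A+b)$. Then $t\ge17\eps$ if $\eps\le1/34$, and the right side is at most $(A+b)^p$. Since $A\le C$ and $r\le C\omega$, we obtain $\cW_{\eps,N}\le W_1(\lambda)+C(\eps+\omega)$.

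\smallskip\noindent
{\em The term $\omega$ is needed.} Fix $\Lambda\ge1$ and let $n:=\lceil\Lambda N\eps\rceil$. Let $\lambda^-$ be the normalized volume and $\lambda^+:=(P_n)_\#\lambda^-$. Then
$$W_1(\lambda)\le c_0\Lambda^{-1/d}(N\eps)^{-1/d}.$$
For $r\le1$ there are at least $cr^{-d}$ disjoint balls of radius $r$, and at most $n$ of them meet $X_n$. Hence $\lambda$ is $a$-spread at all scales up to $c_3(\Lambda N\eps)^{-1/d}$, with $a$ and $c_3$ depending only on $M$. Apply Lemma~\ref{cut} with $b=0$, and substitute $r=(N\eps)^{-1/d}u$:
$$\cW_{\eps,N}\ge c\,(N\eps)^{-1/d}\int_{\eps^{1/d}}^{c_3\Lambda^{-1/d}}u^{-d/q}\,du ,$$
where $c$ does not depend on $\Lambda$.

If $q>d$, the integral tends to a constant multiple of $\Lambda^{1/q}\Lambda^{-1/d}$ as $\eps\to0$, and we fix $\Lambda$ large. If $q\le d$, we take $\Lambda=1$. The integral is then of order $(\eps N_*)^{1/d}$, which tends to infinity. In both cases $\cW_{\eps,N}-W_1(\lambda)\ge c\,\omega$ for $\eps\le\eps_0$, uniformly in $N\ge1/\eps$.

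\smallskip\noindent
{\em The term $\eps$ is needed.} If $N\eps<3$, then $\eps\le3\omega$ and there is nothing to prove. Otherwise let $\lambda^\pm$ be Dirac masses at distance $D_0={\rm diam}\,M$. Write $1/\eps=k+f$, with $k$ an integer and $0\le f<1$. Send mass $1-f$ in $k+1$ equal jumps and mass $f$ in $k+2$ equal jumps. The intermediate points form a relay of mass $1/\eps$ with at most $2k+1\le N$ atoms. Thus
$$\cW_{\eps,N}^p\le D_0^p\,\eps^{1-p}\big[(1-f)(k+1)^{1-p}+f(k+2)^{1-p}\big]=D_0^p\big[(1+\eps)^{1-p}+O(\eps^2)\big].$$
Hence $W_1(\lambda)-\cW_{\eps,N}\ge c\,\eps$ for small $\eps$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{T5}}
By (\ref{scaled}), $U:=(N\eps)^{1/q}\cW_{\eps,N}$ equals $N^{1/q}W_p(\rho+\lambda^-,\rho+\lambda^+)$ for an optimal relay $\rho$.

\smallskip\noindent
{\em Lower bound.} Since $q>d$, we can choose $K=o(N)$ with $K^{-1/d}=o(N^{-1/q})$. Let $\alpha,\beta$ be the images of $\lambda^-,\lambda^+$ under $P_K$. By the triangle inequality,
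$$W_p(\rho+\alpha,\rho+\beta)\le N^{-1/q}(U+o(1)).$$
An optimal plan for the left side is a network on a set of at most $N+K$ points, with boundary $\beta-\alpha$ and total flux $1/\eps+1$. Minimize $\sum\theta_e\ell_e^p$ over the networks on this set with the same boundary and total flux. This linear program has at most $N+K$ independent constraints, so it has a solution $G$ with at most $N+K$ edges. For each $t\in[0,1]$, H\"older's inequality bounds the sum in (\ref{Mk}) by
$$\Big(\sum\theta_e\ell_e^p\Big)^{1/p}\Big(t(N+K)+(1-t)\kappa(1/\eps+1)\Big)^{1/q}\le(1+o(1))(U+o(1)),$$
uniformly in $t$. Since $\alpha\rightharpoonup\lambda^-$ and $\beta\rightharpoonup\lambda^+$, we get $\mathcal B_\kappa\le\liminf U$.

\smallskip\noindent
{\em Upper bound.} Fix $0<\delta<1$ and an integer $K>\kappa$. Let $G$ be a network with $\partial G=\beta-\alpha$, where $\alpha,\beta\in\Mp$ are finitely supported and lie within $W_p$-distance $K^{-1/d}$ of $\lambda^-,\lambda^+$. Drop the edges of length zero. If no edge remains, the subdivision step below is omitted. Let $t$ be a maximizer in (\ref{Mk}), and put
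$$\gamma_e:=t+(1-t)\kappa\theta_e,\qquad w_e:=\ell_e(\theta_e/\gamma_e)^{1/p}/{\bf M}_\kappa(G).$$
Then
$$t\sum w_e+(1-t)\kappa\sum\theta_ew_e=1,\qquad\sum\theta_e\ell_e^pw_e^{1-p}={\bf M}_\kappa(G)^p .$$
The $t$-derivative of the sum in (\ref{Mk}) is a positive multiple of $\sum w_e-\kappa\sum\theta_ew_e$. It vanishes if $0<t<1$, is non-negative if $t=1$, and is non-positive if $t=0$. In every case
$$\sum w_e\le1,\qquad\kappa\sum\theta_ew_e\le1 .$$
Subdivide $G$ with $k_e=\lceil(1-\delta)Nw_e\rceil$. The relay has at most $(1-\delta)N+O(1)$ atoms. Its mass is at most $(1-\delta+o(1))/\eps$; for $\kappa=0$ this holds because $N=o(1/\eps)$. The cost is at most $((1-\delta)N)^{1-p}{\bf M}_\kappa(G)^p$.

Choose $J$ with $\delta N/2<48K2^J\le\delta N$. Use Lemma~\ref{transfer} four times, to carry $\lambda^-$ to $(P_K)_\#\lambda^-$ and then to $\alpha$, and to carry $\beta$ to $(P_K)_\#\lambda^+$ and then to $\lambda^+$. After concatenation, this adds at most $\delta N/2+O(1)$ atoms and mass at most $\delta N/(4K)+O(1)$. So the whole relay is admissible for large $N$. Since $S_J$ is bounded for $q>d$, we obtain
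$$\limsup U^p\le(1-\delta)^{1-p}{\bf M}_\kappa(G)^p+C\delta^{1-p}K^{p(1/q-1/d)}.$$
Let $G$ run through a sequence as in the definition of $\mathcal B_\kappa$, and take the infimum over such sequences. Then let $K\to\infty$, and finally $\delta\to0$. \hfill$\Box$

\end{document}
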